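# A sharp noise threshold for time-delayed feedback control of the random logistic map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi and Sato observed numerically that noise drives the Pyragas-controlled logistic map from a strongly stable regime, through a weakly stable one, into chaos. We prove this scenario for a family of cycles of long period $\tau$ and locate the transition. Control fails at the noise intensity $(1+o(1))\,3\pi^2d_*16^{-\tau}$, where $d_*$ is determined by a random Hénon map. Above this threshold, every stationary measure has Lyapunov exponent $\log2+O(1/\tau)$. For small rescaled gains, all three regimes occur, and the weakly stable one has vanishing relative width.

> Time-delayed feedback can hold a chaotic system on an unstable periodic orbit, but only up to a certain amount of noise. For long cycles of the logistic map we determine this amount, including its leading constant. Below it, trajectories can remain near the target forever. Slightly above it, they have the statistics of fully developed chaos, although the target is still stable without noise.

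## I. Introduction

Time-delayed feedback control (TDFC) stabilizes a periodic orbit by a force proportional to the difference between the present state and the state one period earlier [1]. Its linear theory for maps is classical [2]. Work on noisy systems has addressed the control of noise-induced motion [3], optimal gains [4], and failures of stabilization through large fluctuations [5].

In a random dynamical system [6], noise can also change the sign of the Lyapunov exponent. For the logistic map without feedback this was found numerically in [7] and analyzed in [8,9]. Proofs of positive exponents are available for strongly expanding circle maps [10,11] and for related two-dimensional maps [12]. The closest rigorous work is that of Blumenthal and Yang [11]. They bound the noise that destroys a sink of a circle map from both sides, up to a power of the expansion parameter, and they propose Hénon-type systems as a further problem. The Hénon map with bounded noise is studied numerically in [13].

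Kobayashi and Sato [14] classified noisy TDFC by the Lyapunov exponent $\lambda$, the size $\sigma$ of the fluctuations, and the sojourn rate $p$ near the target. We use the following precise form of their classification, with $p$ and $\sigma$ defined in Section II.

i) **Strongly stable (SS):** $p=1$ and $\lambda<0$.

ii) **Weakly stable (WS):** $p<1$ and $\lambda<0$.

iii) **Unstable (U):** $\lambda>0$.

The evidence in [14] for the sequence SS, WS, U is numerical. Here we prove, for their logistic model with long delay, that noise-induced chaos sets in at an asymptotically sharp threshold. For small rescaled gains we prove the whole sequence. We know of no earlier proof of either statement.

Several tools are borrowed. The rescaling of periodic windows comes from [15], and Hénon limits of return maps are familiar from homoclinic theory [16]. We cut curves near the critical point in the manner of [17]. Intermittency after the explosion of an invariant set is treated in [18]. The finite-time bound in Appendix A adapts the one-variable averaging behind Wegner's estimate [19].

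Section II states the results, and Section III derives the Hénon limit. Section IV treats the unstable regime and Section V the stable regimes. Section VI gives a summary and the limitations.

## II. Time-delayed feedback control for the random logistic map

The model of [14] is
$$x_{n+1}=f(x_n)+g_n,\qquad f(x)=a-x^2,\qquad g_n=K(x_{n-\tau}-x_n)+D\xi_n,\tag{1}$$
with $\xi_n$ independent and uniform on $[-1,1]$. The state is $X_n=(x_n,\dots,x_{n-\tau})$, and $\lambda$ is the largest Lyapunov exponent of
$$v_{n+1}=-(2x_n+K)v_n+Kv_{n-\tau}.\tag{2}$$

Put $h=2^{-\tau}$ and $q_j=f^j(0)$. We call $(b,c)$ *admissible* if
$$0<b<\pi/6,\qquad b/\pi\notin\mathbb Q,\qquad 3/4<c<3/4+2b+b^2.\tag{3}$$
We fix such a pair and take any parameters that satisfy, as $\tau\to\infty$,
$$2-a=(\tfrac32\pi^2+o(1))h^2,\quad q_\tau=-(2\pi c+o(1))h^2,\quad K=(2\pi b+o(1))h^2,\quad D\le h^3.\tag{4}$$
These are parameters at the last window of period $\tau$ before $a=2$. The number $c$ gives the position in the window, and $b$ is the rescaled gain. Admissible values of $c$ cover the whole range $3/4<c\le2$, from the first period doubling to the end of the window.

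Let $\alpha=\pi^2-3\pi b$ and $I=[-2+\alpha h^2,\,2-\alpha h^2-K]$. We shall see that $I^{\tau+1}$ is invariant. By a *stationary measure* we mean an ergodic stationary probability measure on this cube.

The limiting system is the random Hénon map
$$y_{m+1}=c-y_m^2+b(y_m-y_{m-1})+d\eta_m,\tag{5}$$
where the $\eta_m$ are independent copies of $\frac34\sum_{j\ge0}4^{-j}\xi_j$. Their support is $[-1,1]$. The noise-free fixed point is $y_*=(\sqrt{1+4c}-1)/2$. The condition on $c$ in (3) says that $y_*$ is unstable without feedback and is a sink with feedback.

Let $d_*$ be the supremum of those $d$ for which some nonempty bounded subset of the plane is mapped into itself by (5) for all $|\eta|\le1$. Appendix B shows that $0<d_*\le4$. Define
$$D_*=3\pi^2d_*\,16^{-\tau}.$$

The *target* is the cycle supplied by Theorem 1. Let $\operatorname{dist}(X)$ be the distance, in the maximum norm, from $X$ to the $\tau$ states of the target. For a stationary measure set
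$$p=\mathbb P(\operatorname{dist}(X_0)\le h/2),\qquad \sigma^2=\mathbb E\operatorname{dist}(X_0)^2 .$$

**Theorem 1.** *Let $(b,c)$ be admissible and $0<\delta<1$. There are $C,\delta_0>0$ such that the following holds for all large $\tau$. The map $f$ has a cycle of period $\tau$ with multiplier $-2y_*+o(1)<-1$, and this cycle is asymptotically stable for (1) with $D=0$. Moreover:*

*(a) If $0<D\le(1-\delta)D_*$, there is a stationary measure with $p=1$, $\sigma\le C4^{-\tau}$ and $\lambda\le C/\tau$. For $D\le\delta_0D_*$ it can be chosen strongly stable.*

*(b) If $(1+\delta)D_*\le D\le8^{-\tau}$, every stationary measure satisfies*
$$p\le2^{-\tau/6},\qquad|\lambda-\log2|\le C/\tau .$$
*As $\tau\to\infty$, the law of $x_0$ converges to the arcsine law $dx/(\pi\sqrt{4-x^2})$.*

**Theorem 2.** *There is $b_0>0$ with the following property. For admissible $(b,c)$ with $b<b_0$ and all large $\tau$, there are $D_1<D_2$, both equal to $(1+o(1))D_*$, such that:*

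*(a) For $0<D\le D_1$, every stationary measure on the closure of the set reachable from the target is strongly stable.*

*(b) For $D_1\le D\le8^{-\tau}$, the stationary measure is unique.*

*(c) For $D_1<D\le D_2$, it is weakly stable. At $D_2$ we have $p=1-\tau^{-5}$, and hence $\sigma\ge\frac12\tau^{-5/2}2^{-\tau}$, which exceeds the strongly stable level by an exponential factor.*

*Furthermore, $d_*\to\sqrt{3/2}-3/4$ as $b\to0$.*

## III. Reduction to a random Hénon map

By passing to subsequences, we may assume that $D/(3\pi^2h^4)\to d\in[0,\infty]$. The constants $C$, and those implied by $\lesssim$ and $\asymp$, do not depend on $\tau$, the state or the noise. Terms $o(1)$ are uniform in the state and the noise.

### A. Basic estimates

On $I^{\tau+1}$ we have
$$-2+(4\alpha-\tfrac32\pi^2+o(1))h^2\le x_{n+1}\le2-(\tfrac32\pi^2-4\pi b+o(1))h^2 .$$
Since $b<\pi/6$, we have $\pi^2/2<\alpha<\frac32\pi^2-6\pi b$. Hence the cube is invariant.

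Write $x_{n+1}=2-x_n^2-e_n$. Then $h^2\le e_n\le30h^2$ and $K\le4h^2$. From $2+x_{n+1}\le4(2-|x_n|)$ we obtain
$$2-|x_{n+k}|\le4^{k-1}(x_n^2+30h^2)\qquad(k\ge1).\tag{6}$$
For $k\ge2$ the same bound holds for $2+x_{n+k}$.

Over any $\tau$ consecutive times,
$$\sum_n\frac{h^2}{2+x_n}\le C.\tag{7}$$
Indeed, $u_n=2+x_n\ge\alpha h^2$ satisfies
$$(4-u_n-K)u_n-(2-a)-D\le u_{n+1}\le4u_n .$$
As $\alpha>\pi^2/2$, there is $\gamma>0$ such that $u_{n+1}\ge(1+\gamma)u_n$ whenever $u_n\le\gamma$. If $u_n\le h$, this geometric growth lasts for at least $\tau/3$ steps, and these steps contribute $O(1)$ to (7). At most four such blocks are needed. The terms with $u_n>h$ contribute at most $\tau h$.

We call $t$ a *passage* if $|x_t|\le h$. At a passage define
$$H_t=x_{t-\tau}+\frac13-\sum_{j=1}^{\tau-1}4^{-j}x_{t-\tau+j},\qquad S_t=1+\frac{x_t^2}{\pi^2h^2}-\frac{2b}\pi H_t .$$
Then $-7/3\le H_t\le3$ and $0<1-6b/\pi\le S_t<1.9$.

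**Lemma 1.** *If $t$ is a passage, then $x_{t+1}=2-o(1)$ and $x_{t+j}\le-3/4$ for $2\le j<\tau$. In particular, passages are at least $\tau$ apart. For each fixed integer $j$,*
$$x_{t+\tau+j}=-2\cos\big(2^{j-1}\pi\sqrt{S_t}\big)+o(1).\tag{8}$$

*Proof.* Take $t=0$. Put $z_1=-x_1$ and $z_j=x_j$ for $j\ge2$. The function $\varphi(x)=\arccos^2(-x/2)$ is smooth on $[-2,3/2]$. It satisfies $\varphi'(-2)=1$, and $\varphi(2-z^2)=4\varphi(z)$ for $z\le-3/4$. As long as $z_1,\dots,z_{n-1}\le-3/4$, the mean value theorem gives
$$4^{1-n}\varphi(z_n)=\varphi(-2+x_0^2+e_0)-\sum_{j=1}^{n-1}4^{-j}\varphi'(\zeta_j)e_j ,$$
where $|\zeta_j-z_{j+1}|\le30h^2$.

By (6), $z_j=-2+o(1)$ for $j\le\tau/2+1$. For $\tau/2\le n\le\tau$ the right side is therefore
$$x_0^2+e_0-\sum_{j=1}^{\tau-1}4^{-j}e_j+o(h^2)=(S_0+o(1))\pi^2h^2 .$$
Here we used $e_j=2-a-g_j$ and $\sum_{j=1}^{\tau-1}4^{-j}x_j\to1/3$. Thus $\varphi(z_n)=4^{n-\tau}(S_0+o(1))\pi^2/4$.

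For $n<\tau$ this is below $\pi^2/8$, so $z_n<-3/4$ and the induction continues. This proves (8) for $j\le0$. Iterating $x\mapsto2-x^2+o(1)$ gives it for $j>0$. ∎

Applied to the critical orbit with $2-a=\frac32\pi^2sh^2$ and $s$ near $1$, this calculation gives $q_\tau\to-2\cos(\pi\sqrt s/2)$. Parameters satisfying (4) therefore exist by the intermediate value theorem.

### B. The return map

In the rest of this section $d<\infty$. Put
$$\Delta_t=\max_{0<j<\tau}4^{-j}|x_{t+j}-q_j| .$$
Given a passage $t$, write
$$y_m=-\frac{x_{t+m\tau}}{2\pi h^2},\qquad\eta=\frac34\Big(\xi_t-\sum_{j=1}^{\tau-1}4^{-j}\xi_{t+j}\Big).$$

**Lemma 2.** *At a passage $t$ we have $\Delta_t\le Ch^2$ and*
$$\Delta_t\le C\big(x_t^2+h^2|x_{t-\tau}|+h^4+\tau h^2\Delta_{t-\tau}\big).\tag{9}$$
*These constants are absolute if $d\le1$. Moreover,*
$$y_1=c+\kappa\big[-y_0^2+b(y_0-y_{-1})+d\eta+r\big],\tag{10}$$
*where*
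$$|r|\le o(1)(1+|y_0|+|y_{-1}|)+C\tau h^{-2}\Delta_{t-\tau}.$$
*Here $\kappa\asymp1$, and $\kappa=1+o(1)$ if $S_t=1+o(1)$.*

*Proof.* The differences $\delta_j=x_{t+j}-q_j$ satisfy $\delta_1=g_t-x_t^2$ and $\delta_{j+1}=\mu_j\delta_j+g_{t+j}$, with $\mu_j=-(x_{t+j}+q_j)$. Put
$$F=\sum_{j=1}^{\tau-1}4^{-j}|x_{t+j-\tau}-x_{t+j}|\le\min\{2,\ \tau(\Delta_t+\Delta_{t-\tau})\}.$$
Since $|\mu_j|\le4$, we have $\Delta_t\le x_t^2+K|x_{t-\tau}-x_t|+KF+2D$. This gives both bounds on $\Delta_t$.

Let $\Pi_j=\mu_1\cdots\mu_j$. By (6) and Lemma 1, $|\mu_j|\ge3/2$ and $|\mu_j|=4+O(4^{j-\tau})$, and only $\mu_1$ is negative. Hence $-\Pi_j\asymp4^j$, and $\Pi_j\to-4^j$ for fixed $j$.

Set $\kappa=-2\pi h^2\Pi_{\tau-1}$. If $S_t\to1$, then (8), dominated convergence and Viète's product give
$$\kappa\to\frac\pi2\prod_{k\ge1}\cos\frac{\pi}{2^{k+1}}=1 .$$

Finally,
$$x_{t+\tau}=q_\tau+\Pi_{\tau-1}\Big[g_t-x_t^2+\sum_{j=1}^{\tau-1}g_{t+j}/\Pi_j\Big].$$
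Dividing by $-2\pi h^2$ gives (10). The feedback terms with $j\ge1$ contribute $O(F/h^2)$ to $r$. By (9) and $|x_t|\le h$, this has the stated size. ∎

We record three consequences.

**(R1)** If $t-\tau$ is also a passage of the trajectory, then $H_t=o(1)$, and the last term in the bound on $r$ is $O(\tau)$.

**(R2)** If $t-2\tau$ is a passage as well, then $\Delta_{t-\tau}\le C(x_{t-\tau}^2+h^3)$, and that term can be dropped. Bounded values of $y$ then obey (5) up to an error $o(1)$. The same holds from time $0$ onward if $y_0,y_{-1}$ are bounded and $\Delta_{-\tau}=O(h^4)$.

**(R3)** If $t+m\tau$ is a passage for all $|m|\le\tau/2$, then $|y_0|\le C$ and $\Delta_t\le Ch^4$. Indeed, by (10) and (R2), the numbers $Y_k=\max_{|m|\le k}|y_m|\le2^\tau$ satisfy $Y_k^2\le C(1+Y_{k+1})$ for $k\le\tau/2-2$. Iterating this inequality bounds $Y_1$, and then (9) applies.

Next consider (2) along passages $m\tau$ with bounded $y_m$. Put
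$$u_m=v_{m\tau},\qquad N_m=\max_{0<j<\tau}4^{\tau-j}|v_{(m-1)\tau+j}| .$$
The product estimates above also hold for the factors $-(2x_{t+j}+K)$. Variation of constants gives
$$u_{m+1}=(b-2y_m)u_m-bu_{m-1}+o(1)(|u_m|+|u_{m-1}|)+O(\tau h^2N_m),$$
$$N_{m+1}\le C(|u_m|+|u_{m-1}|)+C\tau h^2N_m.\tag{11}$$
In the norm $\|(u_m,u_{m-1})\|+hN_m$, the derivative over one period is thus within $o(1)$ of the Jacobian of (5), extended by zero.

**Lemma 3.** *Suppose that a sequence of stationary measures has $1-p\le\tau^{-5}$. Along a subsequence, the rescaled values at successive passages converge in law to a bounded stationary solution of (5). If $\Lambda$ is its Lyapunov exponent, then $\limsup\tau\lambda\le\Lambda$.*

*Proof.* Let $B$ be the event that $0$ is a passage. A state within $h/2$ of the target has a passage among its last $\tau$ times, so $p/\tau\le\mathbb P(B)\le1/\tau$.

Condition on $B$, and let $t_m$ be the successive passages, with $t_0=0$. Their values form a stationary sequence. Outside an event $E$ of conditional probability $O(\tau^{-2})$, all $X_n$ with $|n|\le2\tau^2$ are within $h/2$ of the target. Then $t_m=m\tau$ for $|m|\le\tau$, and (R2) and (R3) give the convergence.

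The exponent of the cocycle induced on $B$ is $\lambda/\mathbb P(B)$. Subadditivity gives, for each fixed $N$,
$$\lambda/\mathbb P(B)\le N^{-1}\,\mathbb E\big[\log\|\partial X_{t_N}/\partial X_0\|\ \big|\ B\big].$$
We use the norm introduced after (11).

Outside $E$, the logarithm is within $o(1)$ of the corresponding one for (5). On $E$ it is at most $C(t_N+\tau)$. Kac's formula gives $\mathbb E[t_N\mid B]=N/\mathbb P(B)=N\tau+o(1)$. Since $t_N=N\tau$ outside $E$, the contribution of $E$ is $o(1)$. Let $\tau\to\infty$ and then $N\to\infty$. ∎

### C. The target and the proof of Theorem 1(a)

With $K=D=0$, the calculation in Lemma 2 gives $y_1=c-y_0^2+o(1)$ for bounded $y_0$. This return map has a fixed point $y_*+o(1)$, which defines the target $(x_j^*)$. Its multiplier is $-2y_*+o(1)$ by the product estimate. Its stability under feedback follows from (11).

Choose $d'\in((1-\delta)d_*,d_*)$ and a bounded invariant set $\Sigma$ for (5) with amplitude $d'$. Start (1) with $(y_0,y_{-1})\in\Sigma$ and $x_{j-\tau}=q_j$ for $0<j<\tau$. The errors in (R2) satisfy $|d\eta+o(1)|\le d'$, so $(y_m,y_{m-1})$ stays in $\Sigma$ for every noise sequence.

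By (9), all reachable states are within $Ch^2$ of the target. Their closure carries a stationary measure, which has $p=1$ and $\sigma\le Ch^2$. Lemma 3 gives $\lambda\le C/\tau$.

For small $d$, take $\Sigma$ to be a small ball about the sink, in a norm in which all Jacobians on the ball are contractions. Then $\Lambda<0$, and so $\lambda<0$. ∎

## IV. Noise-induced chaos above the threshold

Write $x_n=-2\cos\theta_n$ with $\theta_n\in[0,\pi]$, and put $\rho_n=\sqrt{4-x_n^2}\in[h,2]$. Let $G_{m,n}$ be the solution $v_n$ of (2) with $v_m=1$ and $v_j=0$ for $j<m$.

**Lemma 4.** *There is a constant $R$ with the following property. Let $V_j=|G_{m,j}|/\rho_j$, and suppose that $|x_l|\ge Rh^2$ for $m\le l<n$. Then*
$$V_j/V_i\asymp2^{j-i}\prod_{l=i}^{j-1}\min(1,|x_l|/h)\qquad(m\le i\le j\le n,\ \ j-i\le\tau).\tag{12}$$
*If also $|x_l|\ge h^{3/4}$, then $V_{l+1}/V_l\ge2(1-Ch^{1/2})$.*

*Proof.* We show by induction that $V_{l-\tau}\le V_l$. This is trivial for $l-\tau<m$. When it holds, $v_{l+1}=-2x_lv_l(1+\omega_l)$ with
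$$|\omega_l|\le2K/(|x_l|\rho_l).$$
Thus $|\omega_l|\le8/R\le1/2$ at a passage, and $|\omega_l|\le8h$ at all other times.

The identities $\rho_{l+1}^2=(x_l^2+e_l)(2+x_{l+1})$ and $\rho_l^2=2+x_{l+1}+e_l$ give
$$\frac{V_{l+1}}{V_l}=2(1+\omega_l)\Big(1+\frac{e_l}{x_l^2}\Big)^{-1/2}\Big(1+\frac{e_l}{2+x_{l+1}}\Big)^{1/2}.$$
This proves the last assertion.

Among $\tau$ consecutive times there is at most one passage, and there $(1+e_l/x_l^2)^{-1/2}\asymp|x_l|/h$. At the other times, (6) gives $e_l/x_l^2\le Ch^2/(2+x_{l+2})$. Hence (7) yields (12), with constants independent of $R$. In particular $V_j/V_{j-\tau}\gtrsim2^\tau Rh=R$, which closes the induction for large $R$. ∎

**Lemma 5.** *Let $d>0$. There are constants $R_1,j_0$ with the following property. Call a passage $t$ free if*
$$|x_{t+\tau+j}|\ge R_1h^2\quad\text{for }0\le j<j_0 .$$
*If $d=\infty$, call every passage free. Suppose that $0$ is a free passage for some noise sequence. Keep $X_0$ and $\xi_1,\xi_2,\dots$ fixed, and vary $s=\xi_0$. Then there is $n_*\le\tau^2$ such that:*

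*(a) $|\theta_{n_*}(J)|\ge h^{1/2}$ for some interval $J\subset[-1,1]$;*

*(b) the set of $s$ with no passage in $[n_*,n_*+h^{-1/5}]$ has measure at least $e^{-C\log^2\tau}$.*

*Proof.* With $V_n=|G_{1,n}|/\rho_n$ we have $|\partial_s\theta_n|=DV_n$ and $V_1\asymp1/h$.

Start with $J=[-1,1]$, and let $n$ increase until $\ell=|\theta_n(J)|\ge h^{1/2}$. Before that time, make a *cut* whenever $x_n(J)$ meets $[-h,h]$. To do so, put $M=\max_J|x_n|$ and keep only the part of $J$ that maps to the quarter of $x_n(J)$ farthest from $0$. We have $M\ge\ell/2$, and $M/2\le|x_n|\le M$ on the part kept. As long as $M\ge2Rh^2$ at each cut, Lemma 4 applies on $J$, and $x_n$ is monotone there.

*The first cut.* It occurs, if at all, at a time $n\ge\tau$, with
$$\ell\asymp2^nD/h\gtrsim2^{n-\tau}h^2 .$$
If $M<R_1h^2$, then $d<\infty$ and $n-\tau$ is less than a constant $j_0=j_0(R_1)$. No value of $s$ would then give a free passage. Hence $M\ge R_1h^2$.

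*Later cuts.* By (12), $k$ steps after a cut the length is $\asymp2^k\min(1,M/h)\ell$. The procedure therefore cuts again or stops within $3\tau$ steps.

Suppose that it cuts again, at length $\ell'$. Then (6) forces $2^k\gtrsim1/\max(M,h)$. If $M\ge2h$, then $\ell\gtrsim M$ and so $\ell'\gtrsim1$, contradicting $\ell'<h^{1/2}$. Hence $M<2h$, and for a constant $\gamma_0>0$,
$$\ell'\ge\gamma_0M\ell/h^2\ge\gamma_0\ell^2/(2h^2).$$

Choose $R_1\ge2R$ so large that $\ell'\ge\max(4R,4/\gamma_0)h^2$ at the second cut. From then on, the quantity $\gamma_0\ell/(2h^2)\ge2$ is at least squared at each cut. Thus $M\ge2Rh^2$ always holds, and there are $O(\log\tau)$ cuts. The procedure stops at a time $n_*\le\tau^2$, which proves (a).

*The measure of $J$.* By (12), the ratio $\max_JV_n/\min_JV_n$ grows by at most a constant factor from one cut to the next. It is therefore at most $\tau^C$ throughout. Each cut keeps a fraction at least $\tau^{-C}$ of $J$. At the end,
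$$|J|\ge e^{-C\log^2\tau},\qquad|\partial_s\theta_{n_*}|\ge\tau^{-C}h^{1/2}/|J|\quad\text{on }J .$$

*Survival.* At each time $n_*+k$ with $0\le k\le h^{-1/5}$, discard those $s$ for which $|x_{n_*+k}|<h^{3/4}$. By monotonicity, the set remaining before step $k$ consists of at most $2^k$ intervals. On each of them, Lemma 4 gives
$$|\partial_s\theta_{n_*+k}|\ge2^{k-1}\tau^{-C}h^{1/2}/|J| .$$
Step $k$ therefore removes measure at most $C\tau^Ch^{1/4}|J|$. The total loss is $o(|J|)$, which proves (b). ∎

The feedback could in principle create other traps, with periods slightly longer than $\tau$. The irrationality of $b/\pi$ excludes them.

**(R4)** If two successive passages $t<t'$ are both not free, then $t'=t+\tau$.

Indeed, $t'=t+\tau+j$ with $j<j_0$, and $x_{t'}=O(h^2)$. If $j=1$, then $H_{t'}\to3$, and if $j\ge2$, then $H_{t'}\to-1$. So $S_{t'}$ tends to $1-6b/\pi$ or $1+2b/\pi$, both of which are irrational. None of the finitely many relevant cosines in (8) then tends to zero, and $t'$ would be free.

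### Proof of Theorem 1(b)

Now $d>d_*$. Let $Q_0$ and $Q_1$ be the stationary probabilities that $0$ is a passage and a free passage, respectively.

*Passages are rare.* By stationarity, the probability that a given time is a passage followed by $T$ steps without one is at most $1/T$. Lemma 5(b) and Fubini's theorem give
$$Q_1e^{-C\log^2\tau}\le C\tau^2h^{1/5}.$$
If $d=\infty$, then $Q_0=Q_1$.

Let $d<\infty$. Since $d>d_*$, the set reachable under (5) from any point is unbounded. By compactness and lower semicontinuity of exit probabilities, there is $N$ such that, from every point of $[-R_1,R_1]^2$, the solution of (5) reaches $|y|>R_1+1$ within $N$ steps with probability at least $1/N$.

Suppose that $0$ is a passage and that no passage in $[0,(N+3)\tau]$ is free. By (R4), the times $m\tau$ are passages with $|y_m|<R_1$ for $1\le m\le N+2$. By (R2), these values follow (5), up to $o(1)$, from $(y_2,y_1)$ onward. By the Markov property at time $2\tau$, this has conditional probability at most $1-1/N$. Consequently
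$$Q_0/N\le((N+3)\tau+1)Q_1 .$$

In both cases $Q_0\le h^{1/5-o(1)}$, and $p\le\tau Q_0\le h^{1/6}$.

*The exponent.* Take $n=\tau^2$. Outside an event of exponentially small probability, there is no passage in $[0,n]$. Then (12) gives $\log|G_{1,n}|=n\log2+O(\tau)$. The exceptional event contributes $o(1)$ to $\mathbb E\log|G_{1,n}|$, by the $L^2$ bound in Proposition A and the trivial bound $|G_{1,n}|\le6^n$. Since $\log(1/D)\le3\tau$, Proposition A gives $\lambda\ge\log2-C/\tau$.

Every entry of $\partial X_n/\partial X_0$ has the form $G_{i,j}$ or $KG_{i,j}$ with $0\le i\le j\le n$. The norm of this matrix is thus at most $2^ne^{C\tau}$ outside the exceptional event, and at most $6^n$ always. Subadditivity gives $\lambda\le\log2+C/\tau$.

*The limit law.* Fix $X_0$ and all noise variables except $s=\xi_0$. Put $w=D/\rho_1$, evaluated at $s=0$. Let $Z_n$ be the set of $s$ with no passage in $[1,n)$. For $n\le5\tau$, (12) gives $|\partial_s\theta_n|\asymp2^nw$ on $Z_n$.

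A component of $Z_n$ splits into at most two components of $Z_{n+1}$. If it splits, then $|x_n|\lesssim\max(h,2^nw)$ on it. By (6), its descendants can split at time $n+k$ only if $2^k\max(h,2^nw)\gtrsim1$. Each line of descent therefore splits a bounded number of times before $2^nw$ reaches $1$. Hence $Z_{5\tau}$ has at most $C2^{5\tau}w$ components, and for every Borel set $U$,
$$|\{s\in Z_{5\tau}:\theta_{5\tau}\in U\}|\le C|U| .$$

Also $\mathbb P(s\notin Z_{5\tau})\le5\tau Q_0\to0$. Every limit of the law of $x_0$ is therefore absolutely continuous. It is invariant under $2-x^2$, whose only absolutely continuous invariant probability is the arcsine law. ∎

## V. The strongly and weakly stable regimes

Weak stability requires that an escaped trajectory can be recaptured, together with its whole delay history. In this section $b$ is small, so $c$ is close to $3/4$ and $y_*$ is close to $1/2$.

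**Lemma 6.** *For small $b$, large $\tau$ and $1.2\pi^2h^4\le D\le h^3$, every state can be steered exactly onto the target by a finite noise sequence.*

*Proof.* Reachable sets increase with $D$, so we take $D=1.2\pi^2h^4$, that is, $d=0.4$. Call a trajectory *locked* if it eventually has a passage every $\tau$ steps.

*Step 1: there is a locked trajectory whose noise is eventually zero.* Some noise sequence leads to a passage. Otherwise $\theta_n$ would be monotone in $\xi_0$, and by Lemma 4 its range would eventually be longer than $\pi$.

Continue from this passage with zero noise. If no passage is free, the trajectory is locked by (R4). Otherwise Lemma 5(a) gives an interval $J$ of values of one noise variable with $|\theta_{n_*}(J)|\ge h^{1/2}$.

In the coordinate $\theta$, each step is within $Ch$ of the full tent map. After $k$ steps, with $k$ minimal such that $2^kh^{1/2}\ge2\pi$, the image covers $[0,\pi]$ up to an error $O(h^{1/2})$. We may therefore shrink $J$ so that $x_n(J)=[1,3/2]$ for some $n$. After a bounded number of further steps the image contains $[0,3/2]$, and this property persists. With $t=n+\tau$, shrink $J$ again so that $x_t(J)=[0,h]$. On $J$ we have $H_t\ge2/3$.

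Suppose inductively that $x_{t+m\tau}(J)=[0,h]$, and that $x_{t+i\tau}\in[0,h]$ on $J$ for $0\le i<m$. Where $x_{t+m\tau}=h$, we have $S_{t+m\tau}\ge1+\pi^{-2}-6b/\pi>1$. So $x_{t+(m+1)\tau}>h$ there, by (8).

Where $x_{t+m\tau}=0$, we claim that $x_{t+(m+1)\tau}<0$. For $m=0$ this follows from $S_t\le1-4b/(3\pi)$. For $m\ge1$, equation (10) reads
$$y_{m+1}=c+\kappa\,(b|y_{m-1}|+r).$$
For $m\ge2$ this is positive by (R2). For $m=1$, (8) forces $S_t=1+o(1)$, and hence $|y_0|\gtrsim1/h$. This dominates the additional error $O(\tau)$ in (R1), and the claim follows.

We can thus shrink $J$ so that $x_{t+(m+1)\tau}(J)=[0,h]$. A point in the intersection of these nested compact intervals gives the required trajectory.

*Step 2: capture.* By (R2) and (R3), the number $Y=\limsup_m|y_m|$ satisfies $Y^2\le c+(1+2b)Y+o(1)$. So $Y<1.55$ for small $b$.

Apply $d\eta=0.3$ once, and then zero noise. For $b=0$ and $c=3/4$, the first step maps $[-1.55,1.55]$ into $[-1.36,1.05]$. This interval is attracted uniformly to $1/2$ under $3/4-y^2$. For small $b$ and large $\tau$, we therefore reach a passage $t$ at which $y_0$ and $y_{-1}$ are both within $0.02$ of $y_*$.

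Now choose
$$D\xi_t=x_t^2-(x_0^*)^2-K(x_{t-\tau}-x_t),\qquad D\xi_{t+j}=-K(x_{t+j-\tau}-x_j^*)\quad(1\le j\le\tau).$$
The first value is at most $0.2\pi^2h^4$ in modulus. By (9), the others are at most $Cbh^4$, with $C$ absolute. All are allowed for small $b$, and they give $x_{t+j}=x_j^*$ for $1\le j\le\tau+1$. ∎

### Proof of Theorem 2

Let $1.2\pi^2h^4\le D\le h^3$. The transition probability over $\tau+1$ steps has a density that depends continuously, in $L^1$, on the initial state. Distinct ergodic measures therefore have disjoint supports, since applying this kernel to the indicator of a separating set gives a continuous function equal to $1$ on one support and $0$ on the other.

Supports are closed and forward invariant, so by Lemma 6 each contains the target. Hence the stationary measure is unique. By compactness it is weakly continuous in $D$. It is also absolutely continuous, so $p$ is continuous in $D$.

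Let $D_1$ be the largest $D$ such that every trajectory starting on the target has a passage every $\tau$ steps. This condition is closed, and it persists when $D$ decreases.

For $D\le D_1$, (R3) gives $p=1$ for the measures in part (a). Theorem 1(b) then gives $D_1<(1+\delta)D_*$. Conversely, in the range of uniqueness, $p=1$ implies $D\le D_1$, because the support contains every state reachable from the target. Proposition B gives $d_*>0.4$ for small $b$, so Theorem 1(a) yields $D_1\ge(1-\delta)D_*$ for small $\delta$. Thus $D_1/D_*\to1$, and part (b) follows.

We have $p=1$ at $D_1$ and $p<1$ above it. Let $D_2$ be the first intensity above $D_1$ at which $p=1-\tau^{-5}$. By continuity and Theorem 1(b), $D_1<D_2<(1+\delta)D_*$.

It remains to show that $\lambda<0$ for $0<D\le D_2$. If this failed along a sequence of delays, Lemma 3 would give a bounded stationary solution of (5) with $\Lambda\ge0$.

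If $d\le0.005$, then for small $b$ the right side of (5) lies in a compact subset of $(0.1,0.8)$ whenever $y_m,y_{m-1}\in[0.1,0.8]$. Trajectories from the target then keep $y_m$ in $[0.1,0.8]$, and so does the limit solution. Thus Proposition B applies both for $d\le0.005$ and for $d>0.005$. It gives $\Lambda<0$, a contradiction. It also gives the limit of $d_*$. ∎

## VI. Concluding remarks

For the long cycles considered here, TDFC fails through noise-induced chaos at $D\sim3\pi^2d_*16^{-\tau}$. The tolerable noise is proportional to the square of the gain. Across the threshold, the Lyapunov exponent rises from at most $O(1/\tau)$ to $\log2+O(1/\tau)$. Table I summarizes the results for small $b$.

**TABLE I.** Proved regimes for admissible $(b,c)$ with $b<b_0$ and large $\tau$.

| Regime | Noise intensity | Lyapunov exponent | Sojourn rate |
|---|---|---|---|
| SS | $0<D\le D_1$ | $\lambda<0$ | $p=1$ |
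| WS | $D_1<D\le D_2$ | $\lambda<0$ | $1-\tau^{-5}\le p<1$ |
| U | $(1+\delta)D_*\le D\le8^{-\tau}$ | $\log2+O(1/\tau)$ | $p\le2^{-\tau/6}$ |

The theorems are asymptotic in $\tau$. Read formally through (4), the parameters of [14] give $(b,c)\approx(0.51,1.75)$, which satisfies the inequalities in (3). We do not, however, prove the transition at their delay $\tau=3$, and we do not treat the Rössler system. The sign of $\lambda$ is left open in the narrow interval between $D_2$ and $(1+\delta)D_*$. For $b\ge b_0$ the threshold and the chaos above it are proved, but the existence of a weakly stable interval is not.

## VII. Appendix

### A. A finite-time lower bound for the Lyapunov exponent

For a stationary solution, $\lambda=\lim_nn^{-1}\mathbb E\log\|\partial X_n/\partial X_0\|$, and $\Lambda$ is defined in the same way for (5). In the ergodic case this is also the almost sure limit [6]. The following bound holds for every delay, with constants independent of it.

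**Proposition A.** *Let $\tau\ge1$, $|K|\le1$ and $0<D\le1$. Every stationary solution of (1) with $|x_n|\le2$ satisfies*
$$\lambda\ge\frac{\mathbb E\log|G_{1,n}|-\log(1/D)-4}{n}\qquad\text{for all }n\ge1 .$$
*Moreover, the negative part of $\log|G_{1,n}|$ has $L^2$ norm at most $n(\log(1/D)+1)$.*

*Proof.* Regard the $x_j$ as independent variables in (2). Then $G_{1,m+n}$ is affine in $x_m$, with slope $-2G_{1,m}G_{m+1,m+n}$. When this slope is nonzero,
$$G_{1,m+n}=-2G_{1,m}G_{m+1,m+n}(x_m-w),\tag{13}$$
where $w$ does not depend on $x_m$.

For $n=1$, the number $w$ depends only on the past, and $x_m$ is conditionally uniform on an interval of length $2D$. Hence
$$\mathbb P\big(|G_{1,m+1}/G_{1,m}|<De^{-u}\big)\le e^{-u}/2 .$$
By induction all $G_{1,m}$ are almost surely nonzero, and the $L^2$ bound follows.

The map from the noise to the trajectory is triangular with constant Jacobian. Given all the other values in a long time window, $x_m$ is therefore uniform on a set $U$. This set is defined by the three constraints $|\xi_j|\le1$, for $j=m-1,m,m+\tau$, where
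$$D\xi_j=x_{j+1}-f(x_j)-K(x_{j-\tau}-x_j).$$

Within distance $1/6$ of $x_m$, these expressions have slope at most $6$ in $x_m$. Thus $|U|/2\ge(D/6)\min_j(1-|\xi_j|)$. The minimum of three independent uniform variables on $[0,1]$ has expected logarithm $-11/6$. The average of $\log|x-w|$ over $U$ is at least $\log(|U|/2)-1$. Therefore
$$\mathbb E\log|2(x_m-w)|\ge\log D-\log3-17/6\ge\log D-4 .$$

By (13) and stationarity, the sequence $\mathbb E\log|G_{1,n}|+\log D-4$ is superadditive. Its growth rate is at most $\lambda$, which proves the bound. ∎

### B. The random Hénon map at small gain

The sink has a neighborhood that is invariant under small noise, so $d_*>0$. The closure of a bounded invariant set carries a stationary solution. For any bounded stationary solution, $Y=\operatorname{ess\,sup}|y_m|$ satisfies $d\le Y$ and $Y^2\le c+d+(1+2b)Y$. With (3), this gives $d\le Y\le4$, and in particular $d_*\le4$.

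Put $\bar d=\sqrt{3/2}-3/4<0.475$.

**Proposition B.** *For admissible $(b,c)$ with $b$ small, a bounded stationary solution of (5) has $\Lambda<0$ if it takes values in $[0.1,0.8]$ or if $d\ge0.005$. Moreover, $d_*\to\bar d$ as $b\to0$.*

*Proof.*

*Values in $[0.1,0.8]$.* Let $T_N$ be the symmetric tridiagonal matrix with diagonal entries $2y_m-b$, for $0\le m<N$, and off-diagonal entries $\sqrt b$. For small $b$, its eigenvalues are at least $0.1$.

Up to signs and factors $b$, the entries of the $N$-step Jacobian are $\det T_N$ and the principal minors obtained by deleting the first index, the last, or both. The Jacobian therefore has norm at most $C\det T_N$.

Stationarity gives $\mathbb Ey=c-\mathbb Ey^2$, so $\mathbb Ey\le y_*$. Since $\log\det$ is concave and increasing on positive definite matrices, $\mathbb E\log\det T_N$ is at most its value at $y_m\equiv y_*$. That value has a negative growth rate because $y_*$ is a sink. Hence $\Lambda<0$.

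*The limit $b=0$, $c=3/4$.* Let $d>0$, and let $\Sigma$ be a nonempty compact set invariant under all maps $y\mapsto3/4-y^2+d\eta$. Taking $\eta=-1$ repeatedly shows that $d\le1$ and that
$$|y|\le\tfrac12+\sqrt{1-d}<\tfrac32\quad\text{on }\Sigma .$$
Taking $\eta=0$ then carries every point of $\Sigma$ toward $1/2$, so $1/2\in\Sigma$.

If $d\ge0.4$, the steps $\frac12\mapsto0.9\mapsto0\mapsto\frac34+d$ are allowed. Hence $\frac34+d\le\frac12+\sqrt{1-d}$. In every case $d\le\bar d$.

The interval $[-\sqrt{3/2},\sqrt{3/2}]$ is then invariant and is reached with positive probability from every point of $\Sigma$. So it carries every bounded stationary solution.

Hausdorff limits of invariant sets in $[-4,4]^2$ now give $\limsup_{b\to0}d_*\le\bar d$. For $d<\bar d$, the square $[-\sqrt{3/2},\sqrt{3/2}]^2$ is invariant when $b$ is small. Thus $d_*\to\bar d$.

*Negativity in the limit.* Consider the convex function
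$$\psi(y)=|y|+2(|y|-0.975)_+ .$$
The variable $\eta$ is a convex combination of uniform variables, and $d<0.475$. For $|z|\le1$, Jensen's inequality and direct integration give
$$\mathbb E\psi(z+d\eta)\le\mathbb E\psi(z+0.475\,\xi)\le z^2+\tfrac14+\tfrac1{19}(|z|-\tfrac12)_+^2 .$$
By stationarity, $\mathbb E\log|2y|\le\mathbb EW(|y|)$, where
$$W(y)=\log2y-\psi(y)+z^2+\tfrac14+\tfrac1{19}(|z|-\tfrac12)_+^2,\qquad z=\tfrac34-y^2 .$$
We have $W(1/2)=0$. At all other points of $(0,\sqrt{3/2}]$, $W$ is negative:

- For $y=\frac12-u$ with $0<u<\frac12$, the inequality $\log(1-2u)\le-2u-2u^2$ gives $W\le-3u^2+\frac{20}{19}u^2<0$.
- On $[\frac12,0.975]$ we have $W'=(2y-1)(2y^3+y^2-y-1)/y$. The cubic has exactly one positive root, so $W$ first decreases and then increases. Also $W(0.975)<0.668-0.975+0.041+0.25<0$.
- On $[0.975,\sqrt{3/2}]$, $W$ is convex, and $W(\sqrt{3/2})<0.896-1.724+0.813+0.004<0$.

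Since $d>0$, the law of $y$ has no atoms. Hence $\mathbb E\log|2y|<0$.

*Small $b$ and $d\ge0.005$.* In the norm $\max(|u_m|,\sqrt b\,|u_{m-1}|)$, the Jacobian of (5) has norm at most $|2y_m|+2\sqrt b$. Therefore $\Lambda\le\mathbb E\log(|2y|+2\sqrt b)$.

Suppose that there were solutions with $\Lambda\ge0$ and $b\to0$. They are uniformly bounded, so a subsequence converges in law to a bounded stationary solution with $b=0$, $c=3/4$ and $d\ge0.005$. By upper semicontinuity, this solution has $\mathbb E\log|2y|\ge0$, which contradicts the previous step. ∎

## Data availability statement

This work is analytical. No simulations were performed and no data were generated.
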